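\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\Gl}{\mathscr{G}\ell}
\newcommand{\lperp}[1]{{}^{\perp}#1}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\begin{abstract}
Harder and Katzarkov proved that a category with a semiorthogonal decomposition is the category of global sections of a perverse schober, provided it carries a spherical functor whose cotwist is a shifted Serre functor. We give a simpler proof, which uses only foundational facts about dg categories. The twist of each component is invertible because it is both a left and a right factor of the total twist. The category and the global sections agree because both are the pretriangulated envelope of the same directed category.
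\end{abstract}

\title[Perverse schobers from semiorthogonal decompositions]{Perverse schobers from semiorthogonal decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Kapranov and Schechtman \cite{ks} categorified the quiver description of perverse sheaves on a disc with $n$ marked points. After a choice of cuts, one of their \emph{perverse schobers} is an ordered family of spherical functors $F_i:\sA_i\to\sC$. Its category of global sections has a semiorthogonal decomposition with components $\sA_1,\dots,\sA_n$. Harder and Katzarkov \cite[Theorem 5.6, Corollary 5.7]{hk} proved a converse. If $F:\sA\to\sC$ is spherical and its cotwist is a shift of the Serre functor, then every semiorthogonal decomposition of $\sA$ arises in this way. The main example is restriction from a Fano variety to a smooth anticanonical divisor.

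Two things have to be shown. The first is that the restrictions $F_i$ of $F$ to the components are spherical. For this, \cite{hk} quotes Addington \cite[Proposition 1.1]{add}, who computes the cotwist of $F_i$ and compares its adjoints using a Serre functor on $\sC$. That the twist of $F_i$ is invertible is then a separate theorem, due to Rouquier and Anno; see \cite[Theorem 1]{add}, \cite[Theorem 5.1]{al}, and \cite{mea} for a short proof in the Fourier--Mukai setting. Addington and Aspinwall \cite[Theorem 11]{aa} showed that the twists of the $F_i$ compose to the twist of $F$. More general versions are due to Halpern-Leistner and Shipman \cite[Theorem 4.14]{hls} and to Kuznetsov and Perry \cite[Proposition A.1]{kp}.

The second is that the global sections recover $\sA$. In \cite{hk} the components are attached one at a time using the theory of Kuznetsov and Lunts \cite[Section 4]{kl}. Each step invokes their theorem that a two-term decomposition is a gluing, together with their results on changing the categories and the bimodule being glued. The functor to $\sC$ has to be followed through each of these changes.

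\subsection{Outline}

We give a direct proof of both parts.

\begin{theorem}[Harder--Katzarkov]\label{thm:main}
Let $F:\sA\to\sC$ be a spherical functor between pretriangulated dg categories, and suppose that its cotwist induces a shift of the Serre functor of $\HH^0\sA$. Let $\sA=\langle\sA_1,\dots,\sA_n\rangle$ be a semiorthogonal decomposition, with embeddings $\alpha_i$, and put $F_i=F\alpha_i$.
\begin{enumerate}
\item Each $F_i$ is spherical, so that $(F_1,\dots,F_n)$ is a perverse schober.
\item The category $\sA$ is quasiequivalent to the iterated gluing $\Gl(\sA_i,F_i)$ and to the category $\Gamma(\sA_i,F_i)$ of global sections of this schober. These quasiequivalences identify $F$ with the cone functor $c$ and with the restriction to the boundary $s_\infty$, respectively.
\end{enumerate}
\end{theorem}

For (1) we reverse the usual order of argument. The factorization of the twist can be proved without knowing that the factors are invertible. An admissible subcategory $\sB$ has two orthogonal complements, so the twist $T$ of $F$ factors in two ways:
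\[
T_{\sB}\,T_{\lperp{\sB}}\;\cong\;T\;\cong\;T_{\sB^\perp}\,T_{\sB}.
\]
Hence $T_\sB$ is invertible. This replaces both Addington's proposition and the Rouquier--Anno theorem, and it needs no Serre functor on $\sC$. We have not seen the factorization used in this way before.

For (2) we treat all components at once. Deleting the backward morphisms between the $\sA_i$ gives a directed category, and up to quasiequivalence it does not matter whether its forward morphisms are computed in $\sA$ or in $\sC$. Passing to twisted complexes gives a chain of four explicit dg functors between $\sA$ and $\Gl(\sA_i,F_i)$, whatever the value of $n$. These commute strictly with the functors to $\Tw\sC$, so no gluing theorem or invariance result is needed.

Directed categories are not new. They underlie Fukaya--Seidel categories \cite{sei}, and they appear in connection with spherical functors and schobers in \cite{bar,chr}; see \cite{kss,oki} for versions using monads. Lemmas \ref{lem:strict} and \ref{lem:serre} below are essentially \cite[Lemma 3.7, Theorem 3.10]{hk} and \cite[Lemma 5.3]{hk}, and the formula in Lemma \ref{lem:factor} is that of \cite{aa,hls}. We prove all three here.

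Section \ref{sect:bg} lists the facts that we use without proof. Section \ref{sect:schober} defines schobers and describes their global sections by twisted complexes. Section \ref{sect:sod} proves the theorem.

\section{Background on dg categories}\label{sect:bg}

All dg categories are small and linear over a field. We write $\hom(x,y)$ for a complex of morphisms and $\Hom^*(x,y)$ for its cohomology. A dg functor is \emph{quasi-fully faithful} if it is bijective on all $\Hom^*$. It is a \emph{quasiequivalence} if it is also essentially surjective on $\HH^0$.

\subsection{Twisted complexes}\label{sect:tw}

Let $\Tw\sX$ be the dg category of one-sided twisted complexes over $\sX$ \cite{bk}. A closed morphism $\mu:x\to y$ of degree $0$ in $\Tw\sX$ has a canonical cone, namely $x[1]\oplus y$ with its differential twisted by $\mu$. The category $\HH^0\Tw\sX$ is triangulated and is generated by $\sX$ under shifts and cones. One calls $\sX$ \emph{pretriangulated} if $\sX\to\Tw\sX$ is a quasiequivalence.

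A dg functor $\Phi:\sX\to\sY$ extends entrywise to a dg functor $\Phi^{\Tw}$, which preserves canonical cones. If $\Phi$ is quasi-fully faithful then so is $\Phi^{\Tw}$, by the five lemma. If moreover $\Phi(\sX)$ generates $\HH^0\Tw\sY$, then $\Phi^{\Tw}$ is a quasiequivalence, since its essential image is a triangulated subcategory.

\subsection{Quasifunctors}

Adjoints and cones of functors are taken among quasifunctors, that is, right quasirepresentable bimodules. The quasifunctors between two pretriangulated dg categories form a triangulated category. Composition is exact in each variable, evaluation at an object is exact, and a morphism is invertible if it is so at every object. A dg functor between such categories has a left or right adjoint quasifunctor whenever it has the corresponding adjoint on $\HH^0$ \cite[Section 7]{gen}.

Every quasifunctor is isomorphic to a dg functor once its source is replaced by a quasiequivalent cofibrant category \cite{toen}. We may therefore assume that $F$ in Theorem \ref{thm:main} is a dg functor.

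\subsection{Fiber products}\label{sect:fib}

A dg functor $p$ is a \emph{fibration} if it is surjective on morphism complexes and every isomorphism $p(x)\to y$ in $\HH^0$ lifts to an isomorphism in $\HH^0$ with source $x$. Fibrations and quasiequivalences belong to a model structure in which every object is fibrant \cite{tab}. Consequently fibrations are stable under composition and base change, and an ordinary fiber product along a fibration is a homotopy fiber product \cite[Chapter 13]{hir}.

\section{Perverse schobers and directed categories}\label{sect:schober}

Here we recall the definitions of \cite[Section 3]{hk}, with the usual sign and shift conventions for cones. We then express the global sections in terms of a directed category.

\subsection{Perverse schobers}

Let $F:\sA\to\sC$ have a right adjoint $R$. Its \emph{twist} $T$ and \emph{cotwist} $C$ are defined by the triangles
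\[
FR\xrightarrow{\ \varepsilon\ }\id_\sC\longrightarrow T,\qquad C\longrightarrow\id_\sA\longrightarrow RF.
\]

\begin{defn}\label{def:sph}
The functor $F$ is \emph{spherical} if it also has a left adjoint $L$, the twist $T$ is an autoequivalence of $\HH^0\sC$, and the composite $R\to RFL\to CL[1]$ is an isomorphism. A (coordinatized) \emph{perverse schober} on the disc is an ordered family of spherical functors $F_i:\sA_i\to\sC$, $1\le i\le n$.
\end{defn}

This is the definition of sphericity used in \cite{hk}. It agrees with the other usual ones by \cite[Theorem 5.1]{al}, a fact we shall not need.

\subsection{Global sections}

In the rest of this section $F_i:\sA_i\to\sC$ are arbitrary dg functors. We write $\widehat\sC=\Tw\sC$.

Let $\sV_2$ be the dg category of triples $(x,y,\mu)$, where $\mu:x\to y$ is closed of degree $0$ in $\widehat\sC$. A morphism $(x,y,\mu)\to(x',y',\mu')$ is a morphism $\Cone(\mu)\to\Cone(\mu')$ whose component $y\to x'[1]$ is zero. Thus there is an exact sequence of complexes
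\begin{equation}\label{eq:ses}
0\to\hom(x,y')[-1]\to\hom\big((x,y,\mu),(x',y',\mu')\big)\to\hom(x,x')\oplus\hom(y,y')\to0.
\end{equation}
Let $f_1,f_2,f_3:\sV_2\to\widehat\sC$ send a triple to $x$, $y$ and $\Cone(\mu)$. The \emph{gluing} of two dg functors $G:\sX\to\widehat\sC$ and $H:\sY\to\widehat\sC$ is the ordinary fiber product along $(f_1,f_2)$,
\[
\sX\times_{G,H}\sY=(\sX\times\sY)\times_{\widehat\sC\times\widehat\sC}\sV_2 .
\]
Its objects are triples $(x,y,\mu:Gx\to Hy)$, and $f_3$ gives it a cone functor to $\widehat\sC$.

\begin{defn}
Put $\Gl_1=\sA_1$ and $c_1=F_1$. For $j\geq2$ let $\Gl_j=\Gl_{j-1}\times_{c_{j-1},F_j}\sA_j$, with cone functor $c_j$. The \emph{iterated gluing} is $\Gl(\sA_i,F_i)=\Gl_n$, and $c=c_n$.
\end{defn}

The skeleton of a schober joins a central vertex to the $n$ marked points and to the boundary. The stalk at this vertex is a category $\sV_n$, called $A_n(\sC)$ in \cite{hk}, with restriction functors $p_n:\sV_n\to\widehat\sC^{\,n}$ and $s_n:\sV_n\to\widehat\sC$. We set $\sV_1=\widehat\sC$ with $p_1=s_1=\id$, and $p_2=(f_1,f_2)$, $s_2=f_3$. For $j\ge3$, the category $\sV_j$ is the homotopy fiber product of $s_{j-1}:\sV_{j-1}\to\widehat\sC$ and $f_1:\sV_2\to\widehat\sC$, with $p_j=(p_{j-1},f_2)$ and $s_j=f_3$.

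\begin{defn}
The \emph{category of global sections} $\Gamma(\sA_i,F_i)$ is the homotopy fiber product of $\prod F_i:\prod\sA_i\to\widehat\sC^{\,n}$ and $p_n$. The functor $s_\infty:\Gamma(\sA_i,F_i)\to\widehat\sC$ is induced by $s_n$.
\end{defn}

\begin{lemma}\label{lem:strict}
All of these homotopy fiber products may be computed as ordinary ones. With this choice, $\Gamma(\sA_i,F_i)=\Gl(\sA_i,F_i)$ and $s_\infty=c$.
\end{lemma}

\begin{proof}
We first check that $p_2$ is a fibration. It is surjective on morphisms by \eqref{eq:ses}. Given $(x,y,\mu)$ and homotopy equivalences $g:x\to x'$ and $h:y\to y'$, choose a closed $\mu':x'\to y'$ with $\mu'g$ homotopic to $h\mu$. A homotopy completes $(g,h)$ to a closed morphism $\varphi:(x,y,\mu)\to(x',y',\mu')$. By \eqref{eq:ses} and the five lemma, $\Hom^*(z,\varphi)$ is bijective for every $z$. So $\varphi$ is invertible in $\HH^0\sV_2$.

It follows that $f_1$ is a fibration, and we may take $\sV_j$ to be the ordinary fiber product, which is the gluing $\sV_{j-1}\times_{s_{j-1},\id}\widehat\sC$. Then $p_j$ is a base change of $p_2$ followed by $p_{j-1}\times\id$, so it is a fibration by induction. Hence $\Gamma(\sA_i,F_i)$ may also be taken to be the ordinary fiber product. Now $\sV_n$ is the iterated gluing of $n$ copies of $\id_{\widehat\sC}$, and its base change along $\prod F_i$ is the iterated gluing of the $F_i$.
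\end{proof}

\subsection{The directed category}

\begin{defn}
The \emph{directed category} $\sD=\sD(F_1,\dots,F_n)$ has as objects the disjoint union of the objects of the $\sA_i$. For $a\in\sA_i$ and $b\in\sA_j$,
\[
\hom_\sD(a,b)=\begin{cases}\hom_\sC(F_ia,F_jb)& i<j,\\ \hom_{\sA_i}(a,b)& i=j,\\ 0& i>j.\end{cases}
\]
Two morphisms of $\sA_i$ are composed in $\sA_i$. The remaining composites are formed in $\sC$, after applying $F_i$ to any factor that lies in $\sA_i$. Let $u:\sD\to\sC$ be the dg functor which is $F_i$ on $\sA_i$ and the identity on the complexes with $i<j$.

A \emph{tower} of height $1$ is an object of $\sA_1\subset\Tw\sD$. A tower of height $j$ is the canonical cone in $\Tw\sD$ of a closed degree $0$ morphism from a tower of height $j-1$ to an object of $\sA_j$.
\end{defn}

\begin{lemma}\label{lem:tower}
The category $\Gl_j$ is isomorphic to the full subcategory of $\Tw\sD$ on the towers of height $j$, and $c_j$ is the restriction of $u^{\Tw}$.
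\end{lemma}

\begin{proof}
This is clear for $j=1$. Assume it for $j-1$. If $w$ is a tower of height $j-1$ and $a\in\sA_j$, the definition of $\sD$ gives
\[
\hom(a,w)=0,\qquad \hom(w,a)=\hom_{\widehat\sC}(c_{j-1}w,F_ja).
\]
So a tower of height $j$ is a triple $(w,a,\mu:c_{j-1}w\to F_ja)$. A morphism from it to $(w',a',\mu')$ is a triangular matrix with entries in $\hom(w,w')$, $\hom_{\sA_j}(a,a')$ and $\hom_{\widehat\sC}(c_{j-1}w,F_ja')[-1]$. These are the objects and morphisms of $\Gl_j$. The differentials, compositions and functors to $\widehat\sC$ agree because $u^{\Tw}$ is a dg functor preserving canonical cones.
\end{proof}

\section{Semiorthogonal decompositions and reconstruction}\label{sect:sod}

In this section $F:\sA\to\sC$ is as in Theorem \ref{thm:main}, with adjoints $L$ and $R$, twist $T$ and cotwist $C$. We first extract what we need from Serre duality, and then prove the two parts of the theorem.

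\subsection{Orthogonals and the Serre functor}

Subcategories of $\sA$ are full and closed under shifts, cones and isomorphisms in $\HH^0\sA$. The orthogonals of a subcategory $\sB$ are
\[
\sB^\perp=\{t:\Hom^*(\sB,t)=0\},\qquad \lperp{\sB}=\{t:\Hom^*(t,\sB)=0\}.
\]
We call $\sB$ \emph{right admissible} if its embedding $\beta$ has a right adjoint $\beta^!$. The cone of $\beta\beta^!t\to t$ then lies in $\sB^\perp$. We call $\sB$ \emph{admissible} if $\beta$ also has a left adjoint $\beta^*$. In that case each $t$ lies in a triangle
\begin{equation}\label{eq:left}
z\longrightarrow t\longrightarrow\beta\beta^*t,\qquad z\in\lperp{\sB},
\end{equation}
which shows that $\lperp{\sB}$ is right admissible and that $(\lperp{\sB})^\perp=\sB$. As in \cite{hk}, a \emph{semiorthogonal decomposition} $\sA=\langle\sA_1,\dots,\sA_n\rangle$ consists of admissible subcategories which generate $\HH^0\sA$ under cones and satisfy $\Hom^*(\sA_j,\sA_i)=0$ for $i<j$.

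By hypothesis $C$ is an autoequivalence of $\HH^0\sA$, and $\Hom(x,Cy)\cong\Hom(y[\ell],x)^\vee$ for some fixed $\ell$. In particular,
\begin{equation}\label{eq:serre}
\Hom^*(y,x)=0\iff\Hom^*(x,Cy)=0 .
\end{equation}

\begin{lemma}\label{lem:serre}
If $\Hom^*(y,x)=0$, then $F:\Hom^*(x,y)\to\Hom^*(Fx,Fy)$ is bijective.
\end{lemma}

\begin{proof}
Apply $\Hom^*(x,-)$ to the triangle $Cy\to y\to RFy$, and use \eqref{eq:serre} and adjunction.
\end{proof}

\subsection{The restrictions are spherical}

Let $\sX\subset\sA$ be right admissible, with embedding $\xi$. Then $F_\sX=F\xi$ has right adjoint $R_\sX=\xi^!R$. We write $\varepsilon_\sX$, $T_\sX$ and $C_\sX$ for its counit, twist and cotwist. No invertibility is assumed.

\begin{lemma}\label{lem:factor}
If $\sY$ and $\sX=\sY^\perp$ are right admissible, then $T\cong T_\sX T_\sY$.
\end{lemma}

\begin{proof}
Let $P\to\id_\sA\to Q$ be the triangle of quasifunctors whose first arrow is the counit for $\sY\subset\sA$. Thus $P$ takes values in $\sY$, and $Q$ takes values in $\sX$. The counit $\varepsilon_\sY$ is the composite $FPR\to FR\to\id_\sC$. The octahedral axiom gives a morphism of triangles
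\[
\begin{tikzcd}
FPR\ar[r]\ar[d,equal]&FR\ar[r]\ar[d,"\varepsilon"]&FQR\ar[d,"\theta"]\\
FPR\ar[r,"\varepsilon_\sY"]&\id_\sC\ar[r]&T_\sY
\end{tikzcd}
\]
with $\Cone(\theta)\cong\Cone(\varepsilon)=T$. Fix $x\in\sX$ and $e\in\sC$. Applying $F$ and then the vertical arrows gives a morphism of long exact sequences
\[
\begin{tikzcd}[column sep=small]
\cdots\ar[r]&\Hom^*(x,PRe)\ar[r]\ar[d]&\Hom^*(x,Re)\ar[r]\ar[d]&\Hom^*(x,QRe)\ar[r]\ar[d]&\cdots\\
\cdots\ar[r]&\Hom^*(Fx,FPRe)\ar[r]&\Hom^*(Fx,e)\ar[r]&\Hom^*(Fx,T_\sY e)\ar[r]&\cdots
\end{tikzcd}
\]
The first vertical map is bijective by Lemma \ref{lem:serre}, and the second by adjunction. Hence so is the third. By the Yoneda lemma in $\HH^0\sX$, the morphism $\theta':QR\to R_\sX T_\sY$ adjoint to $\theta$ is an isomorphism. Since $\theta=(\varepsilon_\sX T_\sY)\circ(F_\sX\theta')$, we get $\Cone(\theta)\cong\Cone(\varepsilon_\sX T_\sY)\cong T_\sX T_\sY$.
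\end{proof}

\begin{proposition}\label{prop:sph}
If $\sB\subset\sA$ is admissible, then $F_\sB$ is spherical.
\end{proposition}

\begin{proof}
By \eqref{eq:serre}, the autoequivalence $C$ carries $\lperp{\sB}$ onto $\sB^\perp$. So $\sB^\perp$ is right admissible, because $\lperp{\sB}$ is. Lemma \ref{lem:factor}, applied to $\sY=\lperp{\sB}$ and to $\sY=\sB$, gives
\[
T_\sB\,T_{\lperp{\sB}}\cong T\cong T_{\sB^\perp}T_\sB .
\]
Since $T$ is an autoequivalence of $\HH^0\sC$, the functor $T_\sB$ has both a right and a left inverse. It is therefore an autoequivalence.

Let $\beta$ be the embedding of $\sB$. The left adjoint of $F_\sB$ is $L_\sB=\beta^*L$. As $\id\to\beta^!\beta$ is invertible, the cotwist triangle of $F_\sB$ is obtained from that of $F$ by applying $\beta^!(-)\beta$. By naturality, the canonical morphism $R_\sB\to C_\sB L_\sB[1]$ is then the composite
\[
\beta^!R\longrightarrow\beta^!CL[1]\longrightarrow\beta^!C\beta\beta^*L[1]
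\]
induced by the canonical morphism for $F$ and by the unit $\id\to\beta\beta^*$. The first arrow is invertible because $F$ is spherical. The second is invertible by \eqref{eq:left}, because $\beta^!$ vanishes on $C(\lperp{\sB})=\sB^\perp$.
\end{proof}

\subsection{Recovering the category}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:sph}. For part (2), form the directed categories
\[
u_\alpha:\sD_\alpha=\sD(\alpha_1,\dots,\alpha_n)\longrightarrow\sA,\qquad u_F:\sD_F=\sD(F_1,\dots,F_n)\longrightarrow\sC .
\]
Let $\Phi:\sD_\alpha\to\sD_F$ be the identity on each $\sA_i$, and let it act by $F$ on morphisms from $\sA_i$ to $\sA_j$ for $i<j$. Then $u_F\Phi=Fu_\alpha$. With Lemma \ref{lem:tower} this gives a strictly commutative diagram
\[
\begin{tikzcd}[row sep=large]
\sA\ar[r,hook]\ar[drr,"F"',bend right=12]&\Tw\sA\ar[dr,"F^{\Tw}" description]&\Tw\sD_\alpha\ar[l,"u_\alpha^{\Tw}"']\ar[r,"\Phi^{\Tw}"]&\Tw\sD_F\ar[dl,"u_F^{\Tw}" description]&\Gl(\sA_i,F_i)\ar[l,hook']\ar[dll,"c",bend left=12]\\
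&&\Tw\sC&&
\end{tikzcd}
\]
By Lemma \ref{lem:strict}, it is enough to show that the four horizontal arrows are quasiequivalences.

The first is one because $\sA$ is pretriangulated. The functor $u_\alpha$ is quasi-fully faithful by semiorthogonality, and its image generates. The functor $\Phi$ is quasi-fully faithful by Lemma \ref{lem:serre}, and it is bijective on objects. So the second and third arrows are quasiequivalences by Section \ref{sect:tw}. We obtain an exact equivalence $\HH^0\Tw\sD_F\simeq\HH^0\sA$ which is the identity on each $\sA_i$, and we use it to identify these categories.

The fourth arrow is the full embedding of the towers of height $n$. To see that it is essentially surjective, we show that every $t\in\langle\sA_1,\dots,\sA_j\rangle$ is isomorphic to a tower of height $j$. This is clear for $j=1$. For $j>1$, the exact functor $\Cone(\alpha_j\alpha_j^!\to\id)$ kills $\sA_j$ and fixes $\sA_1,\dots,\sA_{j-1}$. It therefore sends $t$ to an object $t'\in\langle\sA_1,\dots,\sA_{j-1}\rangle$. Now $t$ is a cone of a morphism $t'[-1]\to\alpha_j\alpha_j^!t$, and $t'[-1]$ is isomorphic to a tower of height $j-1$ by induction. A closed representative of this morphism in $\Tw\sD_F$ gives the required tower.
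\end{proof}

\begin{remark}
The same proof works if $C$ is only assumed to be an autoequivalence with $C(\lperp{\sA_i})=\sA_i^\perp$ for all $i$, a hypothesis of the kind used in \cite{hls,kp}. Indeed, apart from these equalities, we used only that $\Hom^*(x,Cy)=0$ for $(x,y)$ in $\sA_i\times\lperp{\sA_i}$ or in $\sA_i^\perp\times\sA_i$. The first case is immediate. In the second, $x\cong Cz$ with $z\in\lperp{\sA_i}$, so $\Hom^*(x,Cy)\cong\Hom^*(z,y)=0$. No finiteness assumption on morphism spaces is then needed.
\end{remark}

\end{document}
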